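\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\RZ}{\operatorname{RZ}}
\newcommand{\rg}{R\Gamma}
\newcommand{\hrg}{R\widehat{\Gamma}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\ket}{\text{\rm k\'et}}

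\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Integral structure sheaves and Zariski open subspaces]{Cohomology of integral structure sheaves and Zariski open subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cohomology of $\cO^+/p^m$ is pro-constant along every exhaustion of a Zariski open subspace of a quasi-compact $p$-adic rigid space. This removes almost mathematics, smoothness and the conditions on the base field from a theorem of Shao. We allow constructible coefficients and obtain a rate that is linear in $m$. We also prove a converse: over a perfectoid field, pro-constancy characterizes the Zariski open subspaces of an affinoid among its Berkovich open subspaces.
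\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complete non-archimedean field $K$ over $\Q_p$, with valuation ring $\cO_K$ and maximal ideal $\m$, and an open integrally closed subring $K^+\subseteq\cO_K$. A \emph{space} is a quasi-separated adic space locally of finite type over $\Spa(K,K^+)$. An \emph{exhaustion} of a space $U$ is an increasing sequence $\{U_n\}_{n\in\N}$ of quasi-compact open subspaces with union $U$.

This article asks when the \'etale cohomology of $\cO^+/p^m$ stabilizes along an exhaustion. Shao \cite[Theorem 1.1]{Sha26} proved that it does so in the almost sense if $U$ is a smooth dense Zariski open subspace of a quasi-compact space and $K$ is a perfectoid field containing all roots of unity. Our first result needs neither almost mathematics, nor smoothness, nor any condition on $K$.

\begin{thm}\label{main}
Let $X$ be a quasi-compact space, let $U\subset X$ be Zariski open, and let $\{U_n\}$ be an exhaustion of $U$. For all $i\geq0$ and $m\geq1$, restriction is an isomorphism from the constant pro-system $H^i_{\et}(U,\cO^+/p^m)$ to the pro-system $\{H^i_{\et}(U_n,\cO^+/p^m)\}_{n}$.

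If the exhaustion is linear, then for each $i$ there is an integer $c$ such that, for all $m\geq 1$ and $n\geq cm$,
\[
H^i_{\et}(U,\cO^+/p^m)\xrightarrow{\ \sim\ }\im\bigl(H^i_{\et}(U_{n+cm},\cO^+/p^m)\to H^i_{\et}(U_n,\cO^+/p^m)\bigr).
\]
\end{thm}

Linear exhaustions (Definition \ref{linear}) always exist. The basic example is $U=\{g\neq0\}$ with $U_n=\{|g|\geq|p^n|\}$. The linear growth in $m$ is optimal (Remark \ref{rate}).

Our second result is a converse. Call an open subspace $U\subset X$ \emph{partially proper over $X$} if it is stable under specialization. For affinoid $X$, these subspaces correspond to the open subsets of the Berkovich spectrum. Following \cite{Bha18}, a pro-system $\{M_n\}$ is \emph{almost-pro-zero} if for every $n$ and every $\epsilon\in\m$ there is $n'\geq n$ with $\epsilon\cdot\im(M_{n'}\to M_n)=0$.

\begin{thm}\label{converse}
Assume that $K$ is perfectoid and $K^+=\cO_K$. Let $X=\Spa(A,A^\circ)$ be an affinoid space, and let $A_0\subset A$ be a ring of definition topologically of finite type over $\cO_K$. Let $U\subset X$ be open and partially proper over $X$, with an exhaustion $\{U_n\}$. The following are equivalent.
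\begin{enumerate}
\item $U$ is Zariski open in $X$.
\item For all $i$, the map $H^i_{\et}(U,\cO^+/p)\to\{H^i_{\et}(U_n,\cO^+/p)\}_n$ is a pro-isomorphism.
\item For all $i$, the kernel and cokernel of this map are almost-pro-zero.
\item For all $i$, $H^i_{\et}(U,\cO^+/p)$ is almost finitely generated over $A_0$.
\item For all $i$, $H^i_{\et}(U,\cO^+/p)$ is almost countably generated over $\cO_K$.
\end{enumerate}
\end{thm}

The conclusion of Shao's theorem implies (3). Thus, among partially proper open subspaces of an affinoid, Theorem \ref{main} covers every case in which that conclusion is true.

Let us compare the methods with earlier work. For torsion coefficients prime to $p$, the stabilization of cohomology along small tubular neighborhoods goes back to Huber \cite[Theorem 3.6]{Hub98}. For $\cO^+/p^m$, Shao reduces to a polydisc using resolution of singularities and Kiehl's tubular neighborhoods, and then computes group cohomology on a perfectoid cover. We keep the shape of this reduction. A perfectoid cover is only almost acyclic, however, so we replace the computation by a rigidity statement: the sections $0$ and $p^3$ of a relative unit disc induce the same map on cohomology. Its proof compares divisor classes modulo $p$, as in Suslin's rigidity theorem \cite{Sus83}. It requires the exact cohomology of $\cO^+/p$ on a projective line. We obtain this from Scholze's primitive comparison theorem \cite{Sch13} and Bhatt's theorem on killing coherent cohomology by finite covers \cite{Bha12}, which extends work of Hochster and Huneke \cite{HH92}.

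For the converse, we use Zavyalov's finiteness theorems \cite{Zav} to show that the completed cohomology of $\cO^+$ with supports in $X-U$ becomes coherent after inverting $p$. The class of a point then shows that its support is all of $X-U$.

The proof of Theorem \ref{main} also allows coefficients, and it identifies the constant value.

\begin{thm}\label{coeff}
Let $X$ be a quasi-compact space and $j:U\to X$ a Zariski open immersion. Let $\cF$ be a Zariski-constructible sheaf of $\Z/p^m$-modules and $\cE$ a finite locally free $\cO^+/p^m$-module on $X_{\et}$.
\begin{enumerate}
\item For every exhaustion of $U$ and every $i$, the map $H^i_{\et}(U,\cF\otimes\cE)\to\{H^i_{\et}(U_n,\cF\otimes\cE)\}_n$ is a pro-isomorphism.
\item The natural map $(Rj_*j^*\cF)\otimes\cE\to Rj_*j^*(\cF\otimes\cE)$ is an isomorphism.
\end{enumerate}
Here the tensor products are over $\Z/p^m$.
\end{thm}

For constant coefficients and a smooth divisor in a smooth space, the almost version of (2) is noted in \cite[Remark 1.7]{Sha26} as a consequence of Mann's work \cite{Man22}. In Section \ref{applications} we use the theorems above to remove the word ``almost'' from Shao's logarithmic comparison (Corollary \ref{log}) and from Shao's strengthened Riemann extension theorem (Corollary \ref{riemann}).

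\subsection*{Notation and conventions}

Cohomology of adic spaces is \'etale unless indicated otherwise. We put $\Lambda=\cO^+/p$, and $\cA$ stands for either of the sheaves $\F_p$ and $\Lambda$. We write $\B$ for the closed unit disc and $\B^*=\B-\{0\}$. For a complex $M$, the notation $M/p$ means the cone of $p$.

A sheaf is \emph{Zariski-constructible} if it is locally the pullback of a constructible sheaf along $\Spa(A,A^+)\to\Spec A$. For $K^+=\cO_K$ this is the usual notion, by \cite{Han20} (see also \cite[Lemma 4.3]{GZ24}). In that case Theorem \ref{coeff} applies to every $\Z/p^m$-local system on $U$, extended by zero.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] Let $\bar x=\Spa(C,C^+)$ be a geometric point of $X$, where $C$ is the completed algebraic closure of the residue field. The stalk of $\cO^+/p^m$ at $\bar x$ is $C^+/p^m$. Hence $\cO^+/p^m$ is compatible with inverse image along finite morphisms and along the projections $Y\times_X\bar x\to Y$.
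\item[(F2)] For a quasi-compact morphism of spaces $f:Y\to X$, one has $(Rf_*\cG)_{\bar x}=\rg(Y\times_X\bar x,\cG)$ \cite[Proposition 2.6.1]{Hub96}.
\item[(F3)] Quasi-compact quasi-separated \'etale sites, and their cohomology, turn cofiltered limits of quasi-compact spaces (formed as diamonds) into colimits \cite[Propositions 11.23 and 14.9, Lemma 15.6]{Sch17}.
\item[(F4)] For varieties over a complete algebraically closed extension of $\Q_p$, algebraic and analytic cohomology with coefficients in $\Z/p^m$ agree \cite[Theorems 3.7.2 and 3.8.1]{Hub96}.
\end{enumerate}

\section{The proof of Theorems \ref{main} and \ref{coeff}}

In this section $X$ is a quasi-compact space, $\cJ\subset\cO_X$ is a coherent ideal, and $U=X-V(\cJ)$. Any two exhaustions of $U$ are cofinal in each other, so it is enough to treat those of the following kind.

\begin{defn}\label{linear}
Choose a finite affinoid cover $\{X_k\}$ of $X$ and finitely many generators $g_{k,l}$ of each $\cJ(X_k)$. Put $U'_n=\bigcup_{k,l}\{x\in X_k:|g_{k,l}(x)|\geq|p^n|\}$. An exhaustion $\{U_n\}$ is \emph{linear} (for $\cJ$) if there is $b\in\N$ with $U_n\subset U'_{n+b}$ and $U'_n\subset U_{n+b}$ for all $n$.
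\end{defn}

Functions on quasi-compact spaces are bounded. Hence this notion does not depend on the cover or the generators, and it is preserved by pullback along morphisms of quasi-compact spaces. We fix a linear exhaustion $\{U_n\}$.

\subsection{Uniformly zero pro-systems}

A pro-system $\{M_n\}_{n\in\N}$ has \emph{delay $c$} if $M_{n+c}\to M_n$ is zero for all $n$. It is \emph{uniformly zero} if it has some delay. Delays pass to subquotients. If $M'_n\to M_n\to M''_n$ is exact and the outer systems have delays $c'$ and $c''$, then the middle one has delay $c'+c''$.

For an open subspace $W'\subset W$, let $H^i(W,W';\cG)$ be the cohomology of $W$ with supports in $W-W'$. For a quasi-compact space $Y$ over $X$ and $\cG\in D^+(Y_{\et})$, put
\[
H^i_n(Y,\cG)=H^i(Y\times_XU,\,Y\times_XU_n;\cG).
\]
We call $(Y,\cG)$ \emph{stable} if $\{H^i_n(Y,\cG)\}_n$ is uniformly zero for every $i$. This does not depend on the linear exhaustion, and it satisfies two out of three in exact triangles. For $f:Y'\to Y$, the pair $(Y',\cG)$ is stable if and only if $(Y,Rf_*\cG)$ is.

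\begin{lem}\label{delay}
Suppose that $\{H^i_n(X,\cG)\}$ and $\{H^{i+1}_n(X,\cG)\}$ have delay $c$. Then for $n\geq c$ the map $H^i(U,\cG)\to H^i(U_n,\cG)$ is injective, and its image is the image of $H^i(U_{n+c},\cG)$.
\end{lem}

\begin{proof}
Use the exact sequence $H^i_n(X,\cG)\to H^i(U,\cG)\to H^i(U_n,\cG)\to H^{i+1}_n(X,\cG)$. The first map factors through $H^i_0(X,\cG)$, so it vanishes for $n\geq c$. The last map vanishes on classes coming from $U_{n+c}$.
\end{proof}

\begin{lem}\label{local}
Let $\cG$ be a sheaf on $Y_{\et}$. Suppose that every quasi-compact space $V$ \'etale over $Y$ has an \'etale cover by finitely many quasi-compact spaces $V_k$ with $(V_k,\cG)$ stable. Then $(Y,\cG)$ is stable.
\end{lem}

\begin{proof}
We show by induction on $i$ that $\{H^i_n(V,\cG)\}$ is uniformly zero for all such $V$. Let $V^\bullet$ be the \v Cech nerve of $\bigsqcup V_k\to V$, and consider the spectral sequence $E_1^{a,b}=H^b_n(V^a,\cG)\Rightarrow H^{a+b}_n(V,\cG)$. In total degree $i$, the term with $a=0$ is uniformly zero by assumption. The other terms are uniformly zero by induction.
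\end{proof}

\subsection{Projective morphisms}

Assume in this subsection that $X=\Spa(A,A^+)$ is affinoid. A space over $X$ is \emph{projective} if it is the relative analytification of a projective $A$-scheme. We call it \emph{monomial} if, in addition, this scheme is regular and on each of its connected components $\cJ$ generates either the zero ideal or the ideal of a divisor with strict normal crossing support (possibly empty).

\begin{lem}\label{blowup}
Let $Y\neq\varnothing$ be projective over $X$. There are a morphism $f:Y'\to Y$ with $Y'$ monomial and a closed immersion $\iota:Z\to Y$ such that $Z$ and $E=Y'\times_YZ$ are projective of dimension less than $\dim Y$. Moreover, with $g:E\to Y$ the projection, there are exact triangles
\[
\cA_Y\to Rf_*\cA_{Y'}\oplus\iota_*\cA_Z\to Rg_*\cA_E,
\]
compatible with $\F_p\to\Lambda$.
\end{lem}

\begin{proof}
The ring $A$ is an excellent $\Q$-algebra. By \cite{Tem12,Tem18} we can resolve the singularities of the reduced scheme underlying $Y$, and then principalize $\cJ$ on the components where it is nonzero. This gives $f$, together with a nowhere dense $Z$ with nowhere dense preimage such that $Y'-E\simeq(Y-Z)_{\rm red}$.

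We check the triangle at a geometric point $\bar y$, using (F1) and (F2). If $\bar y$ lies outside $Z$, the fibers of $Z$ and $E$ are empty and the fiber of $Y'$ is $\bar y$. If $\bar y$ lies in $Z$, the fiber of $Z$ is $\bar y$ and the fibers of $E$ and $Y'$ coincide.
\end{proof}

For a field $\ell$ and a subring $V$, let $\RZ(\ell/V)$ be the Riemann--Zariski space of valuation rings of $\ell$ containing $V$. The stalks of its structure sheaf $\cO$ are these valuation rings.

\begin{lem}\label{RZ}
If $\ell$ is algebraically closed of characteristic $p$, then $\rg(\RZ(\ell/V),\cO)$ is the integral closure of $V$ in $\ell$, placed in degree zero.
\end{lem}

\begin{proof}
The statement in degree zero is classical. The ringed space $\RZ(\ell/V)$ is the cofiltered limit of the integral schemes $\mathcal Y$ that are projective over a finitely generated subring $V_0\subset V$ and are equipped with a dominant $V_0$-morphism $\Spec\ell\to\mathcal Y$. Its cohomology is therefore the colimit of the groups $H^i(\mathcal Y,\cO)$.

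By \cite[Theorem 0.4]{Bha12}, a proper scheme over a noetherian $\F_p$-algebra has a finite surjective cover that kills $H^i(-,\cO)$ for all $i>0$. We may take such a cover of $\mathcal Y$ to be integral. The morphism from $\Spec\ell$ lifts to it because $\ell$ is algebraically closed. So the colimit vanishes for $i>0$.
\end{proof}

We need the primitive comparison theorem for projective morphisms as an actual isomorphism, and we deduce this form from Scholze's.

\begin{lem}\label{projective}
If $h:Y\to X$ is projective, then $Rh_*\F_p\otimes\Lambda\to Rh_*\Lambda$ is an isomorphism.
\end{lem}

\begin{proof}
By (F1) and (F2), we must show that $\rg(Y,\F_p)\otimes C^+/p\to\rg(Y,\Lambda)$ is an isomorphism when $Y$ is projective over a geometric point $\Spa(C,C^+)$. By Lemma \ref{blowup} and induction on the dimension, we may assume that $Y$ is smooth. The cone of our map is
\[
M=\rg\bigl(Y,\operatorname{cone}(C^+\to\cO^+)\bigr)/p,
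\]
where $C^+$ is the constant sheaf. By \cite[Theorem 5.1]{Sch13}, the cohomology of $M$ is killed by $\m_C=C^{\circ\circ}$, so $\m_C\otimes_{C^+}M=0$. Put $V=C^+/\m_C$ and $\cG=\operatorname{cone}(V\to\cO^+/\m_C\cO^+)$. Since $\m_C$ is a filtered union of principal ideals and $\cO^+$ is flat over $C^+$, we get
\[
M=M\otimes^L_{C^+}V=\rg(Y,\cG)/p .
\]
It thus suffices to prove that $Rq_*\cG=0$, where $q$ is the projection from $Y_{\et}$ to the maximal Hausdorff quotient of $|Y|$.

The points of this quotient are the rank one points $y\in Y$, and the fiber over $y$ is the closure of $y$. The quotient map is closed, so every neighborhood of this fiber contains the preimage of a neighborhood of $y$. By the valuative criterion of properness, the limit of the quasi-compact open neighborhoods of the fiber is $\Spa(L_0,L_0^+)$, where $L_0$ is the completed residue field of $y$ and $L_0^+$ is the integral closure of $C^++L_0^{\circ\circ}$. Hence $(Rq_*\cG)_y=\rg(\Spa(L_0,L_0^+),\cG)$ by (F3).

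Let $L$ be the completed algebraic closure of $L_0$, let $L^+$ be the integral closure of $C^++L^{\circ\circ}$, and let $\ell$ be the residue field of $L$. By the Hochschild--Serre spectral sequence, it is enough to show that $\rg(\Spa(L,L^+),\cG)=0$. \'Etale maps to $\Spa(L,L^+)$ are local isomorphisms, and its underlying topological space is $\RZ(\ell/V)$. The sheaf $\cO^+/\m_C\cO^+$ pulls back to the structure sheaf of $\RZ(\ell/V)$. Now $V$ is a valuation ring with algebraically closed fraction field, so it is integrally closed in $\ell$. By Lemma \ref{RZ}, the cohomology of the structure sheaf is $V$ in degree zero. The constant sheaf $V$ has the same cohomology, because $\RZ(\ell/V)$ is irreducible.
\end{proof}

\subsection{The key rigidity statement}

From here to the end of the section we assume $\mu_p\subset K$ and identify $\mu_p$ with $\F_p$. This is harmless: base change to $K(\mu_p)$ is an \'etale cover, stability descends by Lemma \ref{local}, and Theorem \ref{coeff}(2) is \'etale local.

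For a unit $u$ on a space, let $\kappa(u)\in H^1(-,\F_p)$ be its Kummer class. Let $S$ be any space and let $T$ be the coordinate on $\B\subset\PP^1$. For $b\in\{0,p^3\}$, let $s_b:S\to S\times\B$ be the section $T=b$, and let
\[
\gamma_b\in H^2_{S\times\{b\}}(S\times\B,\F_p)=H^2_{S\times\{b\}}(S\times\PP^1,\F_p)
\]
be the boundary of $\kappa(T-b)$. The image $\xi\in H^2(S\times\PP^1,\F_p)$ of $\gamma_0$ is the first Chern class of $\cO(1)$, up to sign. Lemma \ref{projective} and (F4), applied locally on $S$, give
\begin{equation}\label{P1}
H^i(S,\cA)\oplus H^{i-2}(S,\cA)\xrightarrow{\ \sim\ }H^i(S\times\PP^1,\cA),\qquad(x,y)\mapsto x+y\cup\xi .
\end{equation}
Here and below we omit pullbacks along projections from the notation.

\begin{prop}\label{rigidity}
For every space $S$, the maps $s_0^*,\,s_{p^3}^*:H^i(S\times\B,\cA)\to H^i(S,\cA)$ are equal.
\end{prop}

\begin{proof}
The set $F=S\times\{|T|<1\}$ is closed in $S\times\PP^1$ and is contained in the open subspace $S\times\B$. The image of $\gamma_b$ in $H^2_F(S\times\B,\F_p)$ is the boundary of the restriction of $\kappa(T-b)$ to $S\times\{|T|=1\}$. On this circle the binomial series for $(1-p^3/T)^{1/p}$ converges, because $3>p/(p-1)$. So $\gamma_0$ and $\gamma_{p^3}$ have the same image $\gamma\in H^2_F(S\times\B,\F_p)$.

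Let $x\in H^i(S\times\B,\cA)$. We can view $\gamma_b$ as a morphism $s_{b*}\F_p\to\F_p[2]$. Tensoring it with $\cA$ shows that $x\cup\gamma_b$, as a class with supports, depends only on the image of $x$ in $H^i(S,s_b^{-1}\cA)$. Since $s_b^{-1}\cA=\cA$ by (F1), we get $x\cup\gamma_b=(s_b^*x)\cup\gamma_b$. Therefore
\[
(s_0^*x)\cup\gamma=x\cup\gamma=(s_{p^3}^*x)\cup\gamma
\]
in $H^{i+2}_F(S\times\B,\cA)=H^{i+2}_F(S\times\PP^1,\cA)$. Forgetting supports gives $(s_0^*x-s_{p^3}^*x)\cup\xi=0$, and we conclude by \eqref{P1}.
\end{proof}

\subsection{Tubular neighborhoods}

Fix integers $a_1,\dots,a_r\geq1$. Inside $\B^r$, put $P=(\B^*)^r$ and $P_n=\{|T_1^{a_1}\cdots T_r^{a_r}|\geq|p^n|\}$. For $I\subset\{1,\dots,r\}$, let $\kappa_I$ be the cup product of the $\kappa(T_k)$ with $k\in I$, in increasing order, and let $\B^{I^c}$ be the polydisc in the other coordinates.

\begin{prop}\label{model}
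Let $S$ be any space and $i\geq0$.
\begin{enumerate}
\item The pro-system $\{H^i(S\times P,S\times P_n;\cA)\}_n$ is uniformly zero.
\item The map $\bigoplus_IH^{i-|I|}(S\times\B^{I^c},\cA)\to H^i(S\times P,\cA)$, $(x_I)\mapsto\sum x_I\cup\kappa_I$, is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use induction on $r$, for all $S$ at once. The case $r=0$ is trivial. Let $P'$ and $P'_n$ be the corresponding spaces in the variables $T'=(T_1,\dots,T_{r-1})$. Let $w=1/T_r$ be the coordinate on $\Aff^1=\PP^1-\{0\}$. The space $E=P'\times\Aff^1$ is exhausted by
\[
E_n=\{(T',w)\in P'_n\times\Aff^1:\ |p^nw^{a_r}|\leq|T_1^{a_1}\cdots T_{r-1}^{a_{r-1}}|\}.
\]
The projection and the section $w=0$ give decompositions
\[
\rg(S\times E_n,\cA)=\rg(S\times P'_n,\cA)\oplus N_n,
\]
compatible in $n$. Consider the morphism
\[
E_n\times\B\to E_{n+3a_r},\qquad(T',w,\lambda)\mapsto(T',p^{-3}\lambda w).
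\]
At $\lambda=p^3$ it is the inclusion, and at $\lambda=0$ it factors through the section $w=0$. By Proposition \ref{rigidity}, each $\{H^i(N_n)\}$ has delay $3a_r$. In particular $R\lim N_n=0$, so
\begin{equation}\label{A1}
\rg(S\times E,\cA)=\rg(S\times P',\cA).
\end{equation}
It follows that $H^i(S\times E,S\times E_n;\cA)=H^i(S\times P',S\times P'_n;\cA)\oplus H^{i-1}(N_n)$, which is uniformly zero by induction.

Since $E_n$ contains $P'_n\times\{|w|\leq1\}$, we have
\[
E_n\cup(P'_n\times\B)=P'_n\times\PP^1,\qquad E_n\cap(P'_n\times\B)=P_n,
\]
and the same identities hold without the index $n$. The induction hypothesis applies with $S\times\B$ and with $S\times\PP^1$ in place of $S$. The Mayer--Vietoris sequence for pairs now gives (1).

(2) As $S$ is arbitrary, induction reduces us to $r=1$. By \eqref{P1} and \eqref{A1}, the Mayer--Vietoris sequence for $\PP^1=\B\cup(\PP^1-\{0\})$ reads
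\[
H^i(S)\oplus H^{i-2}(S)\xi\to H^i(S\times\B)\oplus H^i(S)\to H^i(S\times\B^*)\xrightarrow{\partial}H^{i+1}(S)\oplus H^{i-1}(S)\xi .
\]
We have $\partial\kappa(T)=\pm\xi$. Thus the sequence breaks into short exact sequences
\[
0\to H^i(S\times\B)\to H^i(S\times\B^*)\to H^{i-1}(S)\to0,
\]
which are split, up to sign, by cup product with $\kappa(T)$.
\end{proof}

The next lemma is Kiehl's theorem \cite[Theorem 1.18]{Kie67}. We include a proof valid for every $K^+$.

\begin{lem}\label{kiehl}
Let $V$ be \'etale over a connected monomial space on which $\cJ\neq0$. Every geometric point $\bar v$ of $V$ has a quasi-compact neighborhood $S\times\B^r$ on which $\cJ=(T_1^{a_1}\cdots T_r^{a_r})$ with all $a_k\geq 1$, and such that $\bar v$ lies on $S\times\{0\}$. The spaces $S'\times\{|T_1|,\dots,|T_r|\leq|p^{pe}|\}$, with $e\in\N$ and $S'$ an \'etale neighborhood of $\bar v$ in $S$, are cofinal among the \'etale neighborhoods of $\bar v$.
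\end{lem}

\begin{proof}
Shrink $V$ to an affinoid meeting only the components of the divisor through $\bar v$. After further shrinking and scaling, local equations $T_1,\dots,T_r$ of these components extend to an \'etale map $V\to\B^d$. Let $S\subset V$ be their common zero locus. Then $V$ and $\B^r\times S$ are \'etale over $\B^d$ and have the same restriction to $\{0\}\times\B^{d-r}$. This subspace is the limit of the open subspaces $\{|T_1|,\dots,|T_r|\leq|p^{pe}|\}$. By (F3), $V$ and $\B^r\times S$ are isomorphic over one of them, and we rescale. The same argument applied to an \'etale neighborhood of $\bar v$ in $S\times\B^r$ gives the last assertion.
\end{proof}

\subsection{The general case}

\begin{prop}\label{constant}
Let $X$ be affinoid, let $h:Y\to X$ be projective, and let $j_Y:Y\times_XU\to Y$ be the inclusion. Then $(Y,\Lambda)$ is stable, and the map
\begin{equation}\label{beta}
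R(hj_Y)_*\F_p\otimes\Lambda\to R(hj_Y)_*\Lambda
\end{equation}
is an isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{blowup} and induction on $\dim Y$, we may assume that $Y$ is monomial and connected. If $\cJ$ vanishes on $Y$ there is nothing to prove. Otherwise stability follows from Lemma \ref{kiehl}, Proposition \ref{model}(1) and Lemma \ref{local}, since $\{S\times P_n\}$ is a linear exhaustion.

Let $D_1,\dots,D_s$ be the components of the divisor. Put $D_I=\bigcap_{k\in I}D_k$, with $D_\varnothing=Y$. Units are \'etale locally $p$-th powers, so the Kummer classes of local equations of $D_k$ define a section of $R^1j_{Y*}\F_p$ supported on $D_k$. Cup products of these sections give maps
\[
\bigoplus_{|I|=q}\cA_{D_I}\to R^qj_{Y*}\cA .
\]
These are isomorphisms on stalks: apply Proposition \ref{model}(2) to the cofinal neighborhoods of Lemma \ref{kiehl} and pass to the colimit. (Rescaling by $p^{pe}$ does not change the Kummer classes.)

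Comparing $\cA=\F_p$ with $\cA=\Lambda$ gives $Rj_{Y*}\F_p\otimes\Lambda\simeq Rj_{Y*}\Lambda$. Moreover, $\cG=Rj_{Y*}\F_p$ is a finite extension of shifts of the sheaves $(\F_p)_{D_I}$. So Lemma \ref{projective}, applied to each $D_I\to X$, gives $Rh_*\cG\otimes\Lambda\simeq Rh_*(\cG\otimes\Lambda)$. These two isomorphisms compose to \eqref{beta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coeff}]
We prove (2) and the stability of $(X,\cF\otimes\cE)$; the latter gives (1) by Lemma \ref{delay}. By Lemma \ref{local}, we may assume that $X=\Spa(A,A^+)$, that $\cE=\cO^+/p^m$, and that $\cF$ comes from a constructible sheaf on $\Spec A$. The sheaf $\cO^+/p^m$ is flat over $\Z/p^m$. Filtering $\cF$ by the $p^k\cF$, we may therefore assume $m=1$.

A constructible $\F_p$-sheaf on a noetherian scheme embeds in $f_*\F_p$ for some finite morphism $f$ \cite[IX, Proposition 2.14]{SGA4}. Iterating and analytifying, we obtain a resolution
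\[
0\to\cF\to f_{0*}\F_p\to f_{1*}\F_p\to\cdots
\]
with each $f_a:Y_a\to X$ finite, hence projective. We have $f_{a*}\F_p\otimes\Lambda=f_{a*}\Lambda$, so both assertions hold for each $f_{a*}\F_p$ by Proposition \ref{constant}. They follow for $\cF$ from the first-quadrant spectral sequences of the resolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have just shown that $(X,\Lambda)$ is stable. Let $c$ be a common delay of $\{H^i_n(X,\Lambda)\}$ and $\{H^{i+1}_n(X,\Lambda)\}$. The sheaf $\cO^+/p^m$ is a successive extension of $m$ copies of $\Lambda$, so the corresponding systems for $\cO^+/p^m$ have delay $cm$. Now apply Lemma \ref{delay}.
\end{proof}

\section{Partially proper open subspaces and the proof of Theorem \ref{converse}}

In this section $K$ is perfectoid, $K^+=\cO_K$, and $X=\Spa(A,A^\circ)$ and $A_0$ are as in Theorem \ref{converse}. We first treat inverse systems of countably generated modules. We then prove a finiteness statement for restriction maps, and finally compute the support of local cohomology.

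\subsection{Inverse systems of almost countably generated modules}

An $\cO_K$-module $M$ is \emph{almost countably generated} if $\m M$ lies in a countably generated submodule. Every ideal of $\cO_K$ is countably generated and $\m^2=\m$, so this property passes to subquotients and extensions. The same is true of the property of being almost-pro-zero. Both $\lim$ and $R^1\lim$ of an almost-pro-zero system are almost zero, since each $\epsilon\in\m$ acts by zero on the pro-object.

The next lemma is an almost analogue of Gray's theorem on towers of countable groups \cite{Gra66}.

\begin{lem}\label{gray}
Let $\{M_n\}$ be an inverse system of $\cO_K/p$-modules. Assume that all $M_n$, as well as $\lim M_n$ and $R^1\lim M_n$, are almost countably generated. Then the kernel and cokernel of $\lim_rM_r\to\{M_n\}$ are almost-pro-zero.
\end{lem}

\begin{proof}
We recall an observation from the proof of \cite[Proposition 3.8]{Sha26}. If $F_0\supset F_1\supset\cdots$ are submodules of a finitely generated $\cO_K/p$-module and $\epsilon\in\m$, then $\epsilon F_n\subset\bigcap_rF_r$ for large $n$. For a cyclic module this holds because a bounded increasing sequence of valuations converges, and the property passes to extensions.

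\emph{Claim.} Let $\{L_n\}$ be an inverse system of $\cO_K/p$-modules whose limit $L$ is almost countably generated, and let $\epsilon\in\m$. Then $\epsilon$ kills $Q_n=\ker(L\to L_n)$ for large $n$.

The $Q_n$ form a basis of open subgroups for a complete metrizable topology on $L$. Choose an increasing sequence of finitely generated submodules $G_k$ whose union contains $\epsilon L$. The closed subgroups $\{x:\epsilon x\in\overline{G_k}\}$ cover $L$, so one of them is open by Baire's theorem. Thus $\epsilon Q_n\subset\overline G$ for some $G=G_k$ and all large $n$. By the observation, $\epsilon(G\cap Q_n)=0$ for large $n$. As $Q_n$ is open, $\overline G\cap Q_n$ lies in the closure of $G\cap Q_n$, so it is also killed by $\epsilon$. Hence $\epsilon^2Q_n=0$. Since $\epsilon$ is arbitrary, the claim follows.

The claim gives the assertion about kernels. For the cokernels, fix $n$ and put $I_r=\im(M_r\to M_n)$ for $r\geq n$. The module $R^1\lim I_r$ is a quotient of $R^1\lim M_r$, and the sequence
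\[
M_n\to\lim_rM_n/I_r\to R^1\lim_rI_r
\]
is exact. So the claim applies to $\{M_n/I_r\}_r$. It shows that for each $\epsilon\in\m$ we have $\epsilon I_r\subset\bigcap_sI_s$ for large $r$.

Now let $0\neq\epsilon\in\m$, and choose $\epsilon_0,\epsilon_1,\ldots\in\m$ such that every product $\epsilon_0\cdots\epsilon_k$ divides $\epsilon$. By the previous paragraph we can choose $n=n_0<n_1<\cdots$ such that the modules $J_k=\im(M_{n_{k+1}}\to M_{n_k})$ satisfy $\epsilon_kJ_k\subset\im(J_{k+1}\to J_k)$. Given $x_0\in J_0$, choose inductively $x_{k+1}\in J_{k+1}$ lifting $\epsilon_kx_k$. The elements $\epsilon(\epsilon_0\cdots\epsilon_{k-1})^{-1}x_k$ are compatible and lift $\epsilon x_0$. So $\epsilon J_0$ lies in the image of $\lim M_r$, as required.
\end{proof}

\subsection{Finiteness of restriction maps}

We use two results of Zavyalov \cite[Theorems 1.2.3, 1.3.1 and 1.4.1]{Zav}.

\begin{thm}\label{zav}
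Submodules of almost finitely generated $A_0$-modules are almost finitely generated. For every finite locally free $\Lambda$-module $\cE$ on $X_{\et}$, the $A_0$-modules $H^i(X,\cE)$ are almost finitely generated.
\end{thm}

The following lemma is a relative form of the finiteness for strict inclusions in \cite[Lemma 5.6]{Sch13}. Its proof uses an ideal that plays the role of a cut-off function.

\begin{lem}\label{cutoff}
Let $W,W'\subset X$ be quasi-compact open subspaces with $\overline W\subset W'$. There is an invertible ideal $\cI\subset\cO^+$ containing $p$ which equals $p\cO^+$ on $W$ and equals $\cO^+$ on a neighborhood of $X-W'$. The map $H^i(W',\Lambda)\to H^i(W,\Lambda)$ factors through an almost finitely generated $A_0$-module.
\end{lem}

\begin{proof}
Cover the quasi-compact set $X-W'$ by finitely many rational subsets $V_k$ disjoint from $\overline W$. Write $V_k=\{|f_1|,\dots,|f_s|\leq|g|\}$, where $g,f_1,\dots,f_s$ generate the unit ideal of $A$. These functions generate an invertible $\cO^+$-submodule $\mathcal M\subset\cO$. The ideal $\mathcal N_k=g\mathcal M^{-1}\subset\cO^+$ is locally principal, and it is the unit ideal exactly on $V_k$. On $W$ its local generators have absolute value less than $1$ everywhere, so they are topologically nilpotent. Hence, for large $e$, we have $\mathcal N_k^e\subset p\cO^+$ on $W$ for all $k$.

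Put $\cI=p\cO^++\sum_k\mathcal N_k^e$. Locally it is generated by whichever of its generators has the largest absolute value, so it is invertible. It has the required restrictions.

Since $\cO^+/\cI$ vanishes near $X-W'$ and equals $\Lambda$ on $W$, the restriction map factors as
\[
H^i(W',\Lambda)\to H^i(W',\cO^+/\cI)=H^i(X,\cO^+/\cI)\to H^i(W,\Lambda).
\]
As $p$ kills $\cO^+/\cI$, we have
\begin{equation}\label{cone}
\operatorname{cone}(\cI/p\cI\to\Lambda)\simeq(\cO^+/\cI)\oplus(\cO^+/\cI)[1].
\end{equation}
So $H^i(X,\cO^+/\cI)$ is almost finitely generated, by Theorem \ref{zav} for $\cI/p\cI$ and $\Lambda$.
\end{proof}

Recall from \cite[\S1]{BL93} that $A_0$ is coherent and that finitely generated $p$-torsion-free $A_0$-modules are finitely presented. The next lemma is a weak form of \cite[Theorem 1.2.3]{Zav}.

\begin{lem}\label{nakayama}
Let $M$ be a derived $p$-complete complex of $A_0$-modules such that all $H^i(M/p)$ are almost finitely generated. Then each $H^i(M)$ has bounded $p$-power torsion, and it has a finite filtration whose graded pieces are finitely presented or killed by a power of $p$. If all $H^i(M/p)$ are almost zero, then $M[1/p]=0$.
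\end{lem}

\begin{proof}
Let $H=H^i(M)$, and choose $\varpi\in\m$ with $\varpi^2\mid p$. Since $H/pH\subset H^i(M/p)$, there is a finitely generated $H_0\subset H$ with $\varpi H\subset H_0+pH$. In the almost zero case we take $H_0=0$. The module $\varpi(H/H_0)$ is derived complete and $\varpi$-divisible, so it vanishes. Finally, the torsion-free quotient of $H_0$ is finitely presented. Hence the torsion submodule of $H_0$ is finitely generated, and so it is killed by a power of $p$.
\end{proof}

\subsection{The support of local cohomology}

For a closed subset $Z\subset X$, write $\hrg_Z(X,-)$ for the derived $p$-completion of $\rg_Z(X,-)$, and put
\[
N^+_Z(X)=\hrg_Z(X,\cO^+)=R\lim_m\rg_Z(X,\cO^+/p^m),\qquad N_Z(X)=N_Z^+(X)[1/p]\in D(A).
\]
For an affinoid open subspace $V\subset X$ we abbreviate $N_{Z\cap V}(V)$ to $N_Z(V)$. The next statement needs no finiteness assumption.

\begin{prop}\label{support}
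Assume that $K$ is algebraically closed. Let $Z\subset X$ be any closed subset and let $z\in X(K)$. Then $z\in Z$ if and only if $N_Z(X)\otimes^L_Ak(z)\neq0$.
\end{prop}

\begin{proof}
For a sequence $f=(f_1,\dots,f_s)$, let $\Kos(f;-)$ be the Koszul complex in degrees $0,\dots,s$. If the zero locus of $f$ is $\{z\}$, then for every $M\in D(A)$
\begin{equation}\label{koszul}
\Kos(f;M)=0\iff M\otimes^L_Ak(z)=0.
\end{equation}
Indeed, $\Kos(f;A)$ is a finite extension of shifts of $k(z)$, while $\Kos(f;M)\otimes^L_Ak(z)$ has $M\otimes^L_Ak(z)$ as a direct summand.

\emph{Step 1: the question is local at $z$.} Choose $f_1,\dots,f_s\in A^\circ$ with zero locus $\{z\}$, and let $V$ be an affinoid neighborhood of $z$. For large $b$, the space $X$ is covered by $V$ and the $V_l=\{|f_l|\geq|p^b|\}$. On $V_l$ the function $f_l$ divides $p^b$ in $\cO^+$, so $p^b$ is null-homotopic on $\Kos(f;\cO^+)$. By Mayer--Vietoris, $\Kos(f;N_Z(X))\simeq\Kos(f;N_Z(V))$. In view of \eqref{koszul}, we may replace $X$ by $V$. If $z\notin Z$, we can thus assume $Z=\varnothing$, and we are done.

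From now on let $z\in Z$. After shrinking $X$, there is a finite surjective morphism $T=(T_1,\dots,T_d):X\to\B^d$ with $T^{-1}(0)=\{z\}$. To see this, arrange that $d=\dim X=\dim_zX$ and take a Noether normalization sending $z$ to $0$. Then take the connected component of $z$ in the preimage of a small polydisc, and rescale. Let $\cK=\Kos(T;\cO^+)$ on $\B^d$, and let $\cK_X$ be the same complex on $X$. By \eqref{koszul}, we must show that $\hrg_Z(X,\cK_X)[1/p]\neq0$.

\emph{Step 2: the polydisc.} By (F4) we have $\rg_0(\PP^d,\Z/p^m)\simeq\Z/p^m[-2d]$, and the class of the origin generates $H^{2d}(\PP^d,\Z/p^m)$. Apply Theorem \ref{coeff}(2) to $\PP^d-\{0\}$ and Lemma \ref{projective} to $\PP^d$, and pass to the limit over $m$. We find that
\[
\hrg_0(\B^d,\cO^+)\simeq\cO_K[-2d],
\]
that the $T_l$ act by zero on its cohomology, and that $\hrg_0(\B^d,\cO^+)\to\hrg(\PP^d,\cO^+)$ is an isomorphism on $H^{2d}$. In particular, the projection $\cK\to\cO^+$ induces an isomorphism on $H^{2d}\hrg_0(\B^d,-)$.

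The complex $\cK$ is acyclic outside $F=\{|T_1|<1,\dots,|T_d|<1\}$, and $F$ is closed in $\PP^d$. So we obtain a map
\[
\rho:\hrg(\B^d,\cK)=\hrg_F(\B^d,\cK)\to\hrg_F(\B^d,\cO^+)=\hrg_F(\PP^d,\cO^+)\to\hrg(\PP^d,\cO^+).
\]
By the previous paragraph, its composite $\rho_0$ with $\hrg_0(\B^d,\cK)\to\hrg(\B^d,\cK)$ induces on $H^{2d}$ an isomorphism between free $\cO_K$-modules of rank one.

\emph{Step 3: the trace.} Let $B=K\langle T_1,\dots,T_d\rangle$. Choose a prime $\mathfrak q\subset A$ with $\mathfrak q\cap B=0$, and let $e\geq1$ be the generic degree of $A/\mathfrak q$ over $B$. Since $B$ is normal, the field trace gives a $B$-linear map $\tau:A\to A/\mathfrak q\to B$ with $\tau(1)=e$. It induces a map $T_*\cO\to\cO$ of \'etale sheaves. At a classical point over which $A/\mathfrak q$ is \'etale, the value of $\tau(u)$ is a sum of $e$ values of $u$. Such points are dense in every space \'etale over $\B^d$, so $\tau$ carries $T_*\cO^+$ into $\cO^+$.

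As $T^{-1}(0)\subset Z$, we can form the composite
\[
\hrg_0(\B^d,\cK)\xrightarrow{T^*}\hrg_Z(X,\cK_X)\to\hrg(X,\cK_X)\xrightarrow{\tau}\hrg(\B^d,\cK)\xrightarrow{\rho}\hrg(\PP^d,\cO^+).
\]
It equals $e\rho_0$, which is nonzero after inverting $p$. Hence $\hrg_Z(X,\cK_X)[1/p]\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{main} gives (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is trivial. We have (4) $\Rightarrow$ (5) because $\m$ and $A_0/p$ are countably generated $\cO_K$-modules.

(5) $\Rightarrow$ (3): Each $H^i(U_n,\Lambda)$ is almost countably generated, by Theorem \ref{zav} and the \v Cech spectral sequence of a finite affinoid cover. The Milnor sequences
\[
0\to R^1\lim_nH^{i-1}(U_n,\Lambda)\to H^i(U,\Lambda)\to\lim_nH^i(U_n,\Lambda)\to0
\]
show that Lemma \ref{gray} applies to each $\{H^i(U_n,\Lambda)\}$. Its conclusion implies that the $R^1\lim$ terms are almost zero, and (3) follows.

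(3) $\Rightarrow$ (4): The closure of $U_n$ consists of specializations of points of $U_n$. It is therefore a quasi-compact subset of $U$, so it lies in some $U_{n'}$. By Lemma \ref{cutoff} and Theorem \ref{zav}, the image of $H^i(U,\Lambda)\to H^i(U_n,\Lambda)$ is almost finitely generated. Given $\epsilon\in\m$, the kernel of this map is killed by $\epsilon$ for large $n$, and then $\epsilon H^i(U,\Lambda)$ is a quotient of the image. As $\epsilon$ is arbitrary, (4) follows.

(3) and (4) $\Rightarrow$ (1): Put $Z=X-U$, $N^+=N^+_Z(X)$ and $N=N_Z(X)$. The complex $N^+/p=\rg_Z(X,\Lambda)$ has almost finitely generated cohomology. It is bounded by \cite[Corollary 2.8.3]{Hub96}, since a perfectoid field has $p$-cohomological dimension at most one. Hence $N^+$ is bounded. By Lemma \ref{nakayama}, the cohomology of $N$ is finitely generated over $A$. Let $Z'\subset X$ be the Zariski closed subset defined by its support. We will show that $Z=Z'$.

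Let $C$ be a complete algebraically closed extension of $K$. Put $A_{0,C}=A_0\widehat\otimes_{\cO_K}\cO_C$ and $A_C=A_{0,C}[1/p]$. We claim that
\begin{equation}\label{basechange}
N\otimes^L_AA_C\simeq N_{Z_C}(X_C).
\end{equation}
For a quasi-compact space $W$, the map $\rg(W,\Lambda)\otimes_{\cO_K}\cO_C\to\rg(W_C,\Lambda)$ is an almost isomorphism. Indeed, both cohomologies can be computed on the $v$-site \cite[Theorem 1.3.1]{Zav}. If $S_\bullet$ is a hypercover of $W$ by affinoid perfectoid spaces, then both sides are almost computed by $(\cO^+(S_\bullet)/p)\otimes_{\cO_K}\cO_C$, by \cite[Proposition 6.18]{Sch12} and \cite[Proposition 8.8]{Sch17}.

By (3) and the flatness of $\cO_C$, the cones of $\rg(U,\Lambda)\otimes_{\cO_K}\cO_C\to\rg(U_{n,C},\Lambda)$ therefore have almost-pro-zero cohomology. Taking $R\lim_n$ shows that the base change map is an almost isomorphism for $W=U$ as well. So
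\[
N^+\otimes^L_{A_0}A_{0,C}\to N^+_{Z_C}(X_C)
\]
is an almost isomorphism modulo $p$. Its source is derived complete. Indeed, by Lemma \ref{nakayama} and the coherence of $A_0$, the complex $N^+$ is a finite extension of shifts of modules that are killed by a power of $p$ or have a resolution by finite free modules. The last part of Lemma \ref{nakayama}, applied to the cone, now gives \eqref{basechange}.

Let $x\in X$ be a rank one point. Choose $C$ containing its completed residue field, so that $x$ lifts to a point $z\in X_C(C)$. By Proposition \ref{support}, \eqref{basechange} and Nakayama's lemma,
\[
x\in Z\iff z\in Z_C\iff N\otimes^L_Ak(z)\neq0\iff x\in Z'.
\]
Both $Z$ and $Z'$ are stable under specialization and generalization, and every point has a rank one generalization. Hence $Z=Z'$.
\end{proof}

\section{Applications and further remarks}\label{applications}

We give two applications and then discuss the hypotheses that remain in our theorems.

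\subsection{The logarithmic comparison}

Together with Theorem \ref{main}, the next corollary turns the almost isomorphism of \cite[Theorem 1.2]{Sha26} into an isomorphism.

\begin{cor}\label{log}
Let $K$ be a perfectoid field containing all roots of unity. Let $X$ be a quasi-compact space with an fs log structure that is log smooth over $\Spa(K,K^+)$, and let $j:U\to X$ be the locus where the log structure is trivial. Then $H^i_{\ket}(X,\cO^+/p^m)\to H^i_{\et}(U,\cO^+/p^m)$ is an isomorphism for all $i$ and $m$.
\end{cor}

\begin{proof}
We may assume $m=1$. Let $\varepsilon:X_{\ket}\to X_{\et}$ be the projection. The stalk of $R\varepsilon_*\Lambda$ at $\bar x=\Spa(C,C^+)$ is the continuous cohomology of the local Kummer \'etale fundamental group \cite[\S4.4]{DLLZ23}. The coefficient module is $C^+/p$ with trivial action, by (F1) applied to the standard Kummer covers. Thus $R\varepsilon_*\Lambda=R\varepsilon_*\F_p\otimes\Lambda$.

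By Theorem \ref{coeff}(2), the cone of $R\varepsilon_*\Lambda\to Rj_*\Lambda$ is then $\cG\otimes\Lambda$, where $\cG$ is the cone of $R\varepsilon_*\F_p\to Rj_*\F_p$. The almost version of the corollary is \cite[Corollary 1.6]{Sha26}. Applied \'etale locally, it shows that $\cG_{\bar x}\otimes_{\F_p}C^+/p$ is almost zero. Since $C^+/p$ is not almost zero, $\cG=0$.
\end{proof}

\subsection{Riemann's extension theorem}

For a space $W$, let $\widehat H^i(W)$ be the $i$-th cohomology group of $R\lim_m\rg(W,\cO^+/p^m)$. Shao proved that $R^1\lim_n\cO^+(U_n)$ is almost zero when $X$ is a normal affinoid and $U$ is smooth \cite[Theorem 1.9]{Sha26}. The group in fact vanishes, and the same holds in all degrees.

\begin{cor}\label{riemann}
Let $K$ be perfectoid and $K^+=\cO_K$. Let $U$ be a Zariski open subspace of an affinoid space, with an exhaustion $\{U_n\}$. Then $R^1\lim_n\widehat H^i(U_n)=0$ for all $i$. If $U$ is normal, then $R^1\lim_n\cO^+(U_n)=0$.
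\end{cor}

\begin{proof}
The group $R^1\lim\widehat H^i(U_n)$ is the kernel of $\widehat H^{i+1}(U)\to\lim\widehat H^{i+1}(U_n)$. By the injectivity in Theorem \ref{main}, an element of this kernel maps to zero in $H^{i+1}(U,\cO^+/p^m)$ for every $m$. So it is divisible by every power of $p$. By Theorem \ref{converse}(4) and Lemma \ref{nakayama}, the derived complete module $\widehat H^{i+1}(U)$ has bounded torsion. It is therefore $p$-adically separated, and the kernel is zero. For normal $W$ we have $\widehat H^0(W)=\widehat\cO^+(W)=\cO^+(W)$ by \cite[Theorem 8.2.3]{KL16}, which gives the last assertion.
\end{proof}

\subsection{Sharpness}

\begin{rem}\label{rate}
The shift $cm$ in Theorem \ref{main} cannot be replaced by a sublinear function of $m$. Take $U=\B^*$ and $U_n=\{|T|\geq|p^n|\}$ over an algebraically closed field. In the weight decomposition of \cite[\S2.2]{Sha26}, the almost module $H^0(U_n,\cO^+/p^m)$ has the summand $(\cO_K/p^m)\cdot p^n/T$, which meets the image of $H^0(U,\cO^+/p^m)$ trivially. On these summands the transition map from $n+k$ to $n$ is multiplication by $p^k$. So the shift is at least $m$.
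\end{rem}

\begin{rem}
Theorem \ref{coeff}(1) fails if $\cE$ is only given on $U$. For $k\geq1$, let $\cI_k$ be the ideal of Lemma \ref{cutoff} for $\{|T|=|p^{3k}|\}\subset\{|p^{3k+1}|\leq|T|\leq|p^{3k-1}|\}$ in $\B$. The product $\cI=\prod_k\cI_k$ is an invertible ideal on $U=\B^*$. The sheaf $\cO^+/\cI$ has nonzero sections supported arbitrarily close to the origin, so $H^0(U,\cO^+/\cI)\to H^0(U_n,\cO^+/\cI)$ is never injective. By \eqref{cone} and Theorem \ref{main}, the conclusion fails for the line bundle $\cI/p\cI$.
\end{rem}

\begin{rem}
Partial properness is needed in Theorem \ref{converse}, since every quasi-compact open subspace satisfies (2). We do not classify arbitrary open subspaces satisfying (2). For non-affinoid $X$, the theorem shows that $U$ is Zariski open if and only if (2) holds on each member of an affinoid cover. The global condition is not enough. The complement in $\Aff^2$ of the graph of a transcendental entire function is not Zariski open in $\PP^2$, but it is isomorphic to $\Aff^1\times\mathbb G_m$ and so satisfies (2).
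\end{rem}

\end{document}
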